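\documentclass[11pt]{amsart}

\usepackage{mathpazo}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = blue]{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\hyp}{\mathcal{H}^{hyp}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Arf}{Arf}

\begin{document}

\title{Single-cylinder square-tiled surfaces from ladders of diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeffreys determined, for each connected component of each stratum of Abelian differentials, the least number of squares in a square-tiled surface having a single horizontal and a single vertical cylinder. We give a short proof of this theorem. A nested family of closed diagonals allows a zero to be split into zeros of prescribed orders without creating new horizontal or vertical cylinders, and gluing in an octagon lengthens such a family. These two operations reach every nonhyperelliptic component from the torus and three surfaces of genus four. The hyperelliptic components are handled by counting fixed points.
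\end{abstract}

\maketitle

\section{Introduction}

Let $g\geq 2$, and let $k_{1},\ldots,k_{n}$ be positive integers with sum $2g-2$. The Abelian differentials on closed Riemann surfaces of genus $g$ whose zeros have these orders form the stratum $\calH(k_{1},\ldots,k_{n})$. Kontsevich-Zorich \cite{KZ} showed that the connected components of a stratum are told apart by two invariants, hyperellipticity and spin parity. The hyperelliptic components are written $\hyp(2g-2)$ and $\hyp(g-1,g-1)$.

\subsection*{Square-tiled surfaces}
A \emph{square-tiled surface} is an Abelian differential assembled from unit squares by translations. It is a \emph{1,1-square-tiled surface} if it has exactly one maximal cylinder in the horizontal direction and exactly one in the vertical direction. Any square-tiled surface in $\calH(k_{1},\ldots,k_{n})$ has at least $2g+n-2$ squares. Our purpose is to give a simple proof of the following theorem of Jeffreys, who used it to produce ratio-optimising pseudo-Anosov homeomorphisms and filling pairs of curves.

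\begin{theorem}[{\cite[Theorem 1.1]{J}}]\label{STS}
Every nonhyperelliptic connected component of $\calH(k_{1},\ldots,k_{n})$ contains a 1,1-square-tiled surface with $2g+n-2$ squares, the least number possible for a square-tiled surface in that stratum. The least number of squares of a 1,1-square-tiled surface in $\hyp(2g-2)$ is $4g-4$, and in $\hyp(g-1,g-1)$ it is $4g-2$.
\end{theorem}

The proof in \cite{J} concatenates surfaces in a way that leaves their zeros unchanged. It therefore needs building blocks with zeros of every order and, as genus two supplies no blocks, further infinite families and about twenty sporadic surfaces, some of them found by computer. If connected components are ignored, the first assertion concerns commutators of two long cycles in a symmetric group. In that form it was reproved by Bader \cite{B}, again from concatenation and a list of infinite families, along lines close to earlier work of Vavpeti\v{c} \cite{V}. For $\calH(2g-2)$ there are also constructions by Aougab-Menasco-Nieland \cite{AMN} and Chang-Menasco \cite{CM}, and Aougab, Friedman-Brown, Jeffreys and Ma \cite{AFJM} computed the spin parities of the former.

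\subsection*{Sketch of proof of Theorem~\ref{STS}}
We use a single surgery: slit two surfaces along diagonals of squares and reglue them crosswise. This always preserves the property of having one horizontal and one vertical core curve, so only the zeros and the parity need watching.

Gluing a one-square torus into a closed diagonal splits a zero in two. A zero that carries a nested family of closed diagonals, which we call a \emph{ladder}, can thus be split in many ways at once. Gluing a four-square octagon into a rung of a ladder raises the genus by two and adds four rungs, and the choice of rung controls the parity. Starting from the torus, this settles every odd genus. For even genus we start instead from three surfaces of genus four, which are checked by hand in Subsection~\ref{four}. No other examples are needed outside the hyperelliptic components.

Several ingredients have earlier sources. Slit constructions and the breaking up of zeros are standard \cite{EMZ,KZ}; see \cite[Section 2.3.1]{DS} for breaking up a zero by adding a cylinder. Jeffreys' concatenation is our surgery for diagonals of a special kind, and the single 1-handle surgery of \cite{CM} amounts to gluing in the torus, used there to merge vertices. Aougab-Huang \cite{AH} raise the genus of a filling pair two at a time by inserting a fixed piece at a crossing. The plan of deriving all strata from a few surfaces in each genus follows Zorich \cite{Z}, who obtains surfaces with one horizontal cylinder by merging simple zeros. The location of the fixed points on a one-cylinder hyperelliptic surface appears in Hubert-Leli\`evre \cite[Appendix B]{HL}. What we add is the notion of a ladder and the observation that the octagon propagates it.

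\subsection*{Plan of the paper}
Section~\ref{mod} states the results that we quote. Ladders and the two combination lemmas are the subject of Section~\ref{lad}, and Theorem~\ref{STS} is proved in Section~\ref{con}.

\section{Moduli space of Abelian differentials}\label{mod}

We regard an Abelian differential as a translation surface, on which a zero of order $k$ is a point of cone angle $2\pi(k+1)$.

\subsection{Hyperellipticity}
A \emph{hyperelliptic involution} of a translation surface of genus $g$ is an isometric involution with derivative $-\mathrm{Id}$ and $2g+2$ fixed points. The component $\hyp(2g-2)$ consists of the surfaces in $\calH(2g-2)$ that admit one; it necessarily fixes the zero. The component $\hyp(g-1,g-1)$ consists of the surfaces in $\calH(g-1,g-1)$ that admit one exchanging the two zeros \cite[Section 2.1]{KZ}.

\subsection{Spin structures and parity}
Let $X$ be a translation surface all of whose zeros have even order. For a smooth simple closed curve $\gamma$ missing the zeros, let $2\pi\ind(\gamma)$ be the total turning of its tangent. There is a function $q:H_{1}(X;\Z_{2})\to\Z_{2}$ such that
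\[q([\gamma])=\ind(\gamma)+1\qquad\text{and}\qquad q(x+y)=q(x)+q(y)+x\cdot y,\]
and the \emph{parity} of $X$ is its Arf invariant
\[\varphi(X)=\Arf(q)=\sum_{i=1}^{g}q(a_{i})q(b_{i})\in\Z_{2},\]
where $\{a_{i},b_{i}\}$ is any symplectic basis; see \cite{Jo} and \cite[Section 3.1]{KZ}. Equivalently, $\Arf(q)$ is the value that $q$ takes most often. Since $q(x)+x\cdot\delta=q(x+\delta)+q(\delta)$, it follows that for every class $\delta$
\begin{equation}\label{shift}
\Arf\big(x\mapsto q(x)+x\cdot\delta\big)=\Arf(q)+q(\delta).
\end{equation}

\subsection{Classification of connected components}

\begin{theorem}[{\cite[Theorems 1 and 2]{KZ}}]\label{KZ}
In genus two, each stratum coincides with its hyperelliptic component. If $g\geq 4$ and all the $k_{i}$ are even, then $\calH(k_{1},\ldots,k_{n})$ has exactly two nonhyperelliptic components, one of each parity. Every other stratum of genus $g\geq 3$ has exactly one nonhyperelliptic component.
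\end{theorem}

\section{Square-tiled surfaces, corner words and ladders}\label{lad}

\subsection{Square-tiled surfaces}
Number the squares of a square-tiled surface from $1$ to $N$, and let $h(x)$ and $v(x)$ be the squares to the right of $x$ and above $x$. We call the surface \emph{cyclic} if $h$ and $v$ are both $N$-cycles. This means that the horizontal midlines of the squares form a single closed curve, and so do the vertical midlines. In particular, a cyclic surface is a 1,1-square-tiled surface.

A vertex of the tiling has \emph{order} $k\geq 0$ if its cone angle is $2\pi(k+1)$. Its \emph{link} is the circle of directions issuing from it, which has length $2\pi(k+1)$. Such a vertex uses up $4(k+1)$ corners of squares, and the orders sum to $2g-2$. Hence
\begin{equation}\label{count}
N=2g-2+\#\{\text{vertices}\}.
\end{equation}
So a surface in $\calH(k_{1},\ldots,k_{n})$ has at least $2g+n-2$ squares, with equality exactly when no vertex has order $0$.

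\subsection{Ladders}
A diagonal of a square is \emph{closed} if both its ends are at the same vertex. These ends then cut the link into two arcs, one on each side of the diagonal. Let $a\leq b$ be nonnegative integers. An \emph{$[a,b]$-ladder} at a vertex $P$ consists of closed diagonals $d_{a},\ldots,d_{b}$ at $P$, lying in distinct squares, together with nested arcs
\[I_{a}\subset I_{a+1}\subset\cdots\subset I_{b}\]
of the link of $P$, where $I_{j}$ is one of the two arcs cut out by $d_{j}$ and has length $(2j+1)\pi$. For instance, either diagonal of the one-square torus $T$ is a $[0,0]$-ladder.

\subsection{Corner words}\label{words}
Ladders can be read off from the permutations. Suppose that $h(x)=x+1$ modulo $N$, and walk anticlockwise round a vertex, starting in the bottom-left corner of square $x$. We pass through the squares
\[x,\quad x-1,\quad y=v^{-1}(x-1),\quad y+1,\]
and then start afresh in the bottom-left corner of $v(y+1)$. Continuing until we are back at the start gives the \emph{corner word} of the vertex. It has $k+1$ blocks of four letters if the vertex has order $k$. If the same square occurs in two positions that differ by $4j+2$, then these are opposite corners of it. They are the ends of a closed diagonal, and the arc between them has length $(2j+1)\pi$.

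For example, $v=(1,5,2,4,3)$ gives a single vertex, with corner word
\[5423\;\;1512\;\;4345\;\;2134\;\;3251.\]
The nested pairs of positions $(5,7)$, $(4,10)$, $(3,13)$, $(2,16)$ and $(1,19)$ belong to the squares $1$, $3$, $2$, $4$ and $5$, so this surface has a $[0,4]$-ladder.

\subsection{Combination lemmas}
Let $X$ and $Y$ be square-tiled surfaces, and let $d\subset X$ and $e\subset Y$ be parallel diagonals of squares. Cut along $d$ and $e$, and glue each side of $d$ by translation to the opposite side of $e$. The four half-squares pair up into two new squares, whose diagonals we call the \emph{seams}. We obtain a square-tiled surface $X\#Y$, the \emph{slit sum}.

\emph{If $X$ and $Y$ are cyclic, then so is $X\#Y$.} Indeed, the horizontal midline curve of $X$ crosses $d$ exactly once, and that of $Y$ crosses $e$ exactly once. Cutting turns each into one arc, and regluing joins the two arcs into one closed curve. The same applies to the vertical midlines.

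We shall only take slit sums with two surfaces $Y$. The first is the torus $T$.

\begin{lemma}[Splitting a zero]\label{split}
Let $X$ be a cyclic surface with an $[a,b]$-ladder at a vertex $P$ of order $k$. Let $k=k_{1}+\cdots+k_{n}$ with all $k_{i}\geq 1$, and suppose that $j_{i}=k_{1}+\cdots+k_{i}$ lies in $[a,b]$ for $1\leq i<n$. Then there is a cyclic surface $X'$ of the same genus in which $P$ is replaced by vertices of orders $k_{1},\ldots,k_{n}$, the other vertices being unchanged. If all vertices of $X'$ have even order, then $\varphi(X')=\varphi(X)$.
\end{lemma}

\begin{proof}
We may assume $n\geq 2$. Take the slit sum with a copy of $T$ along each of $d_{j_{1}},\ldots,d_{j_{n-1}}$; this is possible because they lie in distinct squares. When cut along a diagonal, $T$ is a cylinder with one vertex, of angle $\pi$, on each boundary circle. So the link of $P$ is cut at the ends of each chosen diagonal, and on each side of that diagonal the two loose ends are joined by a new arc of length $\pi$.

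This produces $n$ circles. The first is $I_{j_{1}}$, of length $(2k_{1}+1)\pi$, closed up by one new arc. For $1<i<n$, the two arcs of $I_{j_{i}}\setminus I_{j_{i-1}}$, of total length $2\pi k_{i}$, are closed up by two new arcs. The last is the complement of $I_{j_{n-1}}$, of length $(2k_{n}+1)\pi$, closed up by one new arc. The $i$th circle therefore has length $2\pi(k_{i}+1)$, as required. The sum of the orders, and hence the genus, is unchanged.

For the parity, represent a symplectic basis of $H_{1}(X;\Z_{2})$ by simple closed curves that miss the vertices and are horizontal wherever they cross a chosen diagonal. At each crossing, prolong the curve by a horizontal unit segment through the inserted cylinder. Indices and intersection numbers are unaffected, so we obtain a symplectic basis for $X'$ on which $q$ takes the same values.
\end{proof}

The second surface is the \emph{octagon} $O$ of Figure~\ref{fig}. It is a $2\times 2$ square with boundary vertices $p_{0},\ldots,p_{7}$, in which each of the eight boundary edges is glued by translation to the antipodal one. Its two rows join into one cycle, as do its two columns, so $O$ is cyclic. The centre $z$ is a vertex of order $0$. The points $p_{i}$ form a single vertex $w$ of order $2$, and walking anticlockwise round $w$ we visit them in the order
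\[p_{0},\ p_{3},\ p_{6},\ p_{1},\ p_{4},\ p_{7},\ p_{2},\ p_{5}.\]
We call the four diagonals joining $z$ to $p_{0},p_{2},p_{4},p_{6}$ the \emph{spokes}. The list shows that
\begin{equation}\label{spokes}
\begin{gathered}
\text{the spokes occur in opposite cyclic orders at $z$ and at $w$,}\\
\text{at intervals of $\pi/2$ at $z$ and of $3\pi/2$ at $w$.}
\end{gathered}
\end{equation}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale = 1.2]
\draw [line width = 0.3mm] (-1,-1) rectangle (1,1);
\draw [densely dashed] (-1,0)--(1,0);
\draw [densely dashed] (0,-1)--(0,1);
\draw [line width = 0.3mm, color = blue] (-1,-1)--(1,1);
\draw [line width = 0.3mm, color = blue] (-1,1)--(1,-1);
\fill (0,0) circle (1.5pt);
\node at (0.35,0.13) {$z$};
\node [above right] at (1,1) {$p_{0}$};
\node [above] at (0,1) {$p_{1}$};
\node [above left] at (-1,1) {$p_{2}$};
\node [left] at (-1,0) {$p_{3}$};
\node [below left] at (-1,-1) {$p_{4}$};
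\node [below] at (0,-1) {$p_{5}$};
\node [below right] at (1,-1) {$p_{6}$};
\node [right] at (1,0) {$p_{7}$};

\draw [line width = 0.3mm] (4,0.8)--(7.2,0.8) arc (90:-90:0.8) -- (4,-0.8) arc (270:90:0.8);
\foreach \x in {4,4.8,5.6,6.4,7.2}
  {\draw [line width = 0.3mm, color = blue] (\x,-0.8)--(\x,0.8);}
\node [left] at (3.2,0) {$I_{j}$};
\node [right] at (8,0) {$I'$};
\node [above] at (5.6,0.8) {$L_{z}$};
\node [below] at (5.6,-0.8) {$L_{w}$};
\end{tikzpicture}
\end{center}
\caption{Left: the octagon and its spokes. Right: the link of the new vertex of $X\#O$, not to scale, with chords for the two seams and the three uncut spokes.}\label{fig}
\end{figure}

\begin{lemma}[Lengthening a ladder]\label{grow}
Let $X$ be a cyclic surface with an $[a,b]$-ladder at a vertex $P$ of order $k$, and let $a\leq j\leq b$. Form $X\#O$ along $d_{j}$ and a parallel spoke. In this cyclic surface $P$ is replaced by one vertex of order $k+4$, which carries an $[a,b+4]$-ladder, and the other vertices of $X$ are unchanged. If all vertices of $X$ have even order, then
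\[\varphi(X\#O)=\varphi(X)+\varphi(O)+j+1.\]
\end{lemma}

\begin{proof}
Let $e$ be the chosen spoke. Cutting along $d_{j}$ divides the link of $P$ into $I_{j}$ and a complementary arc $I'$. Both ends of $I_{j}$ are on one side of the slit, and both ends of $I'$ are on the other. Cutting along $e$ opens the links of $z$ and $w$ into arcs $L_{z}$ and $L_{w}$, of lengths $2\pi$ and $6\pi$, each running from one side of the slit to the other. After regluing, $I_{j},L_{z},I',L_{w}$ form a single circle, in this order. So we get one vertex of order $k+4$, and the genus rises by two.

Measure $L_{z}$ and $L_{w}$ from their ends on $I_{j}$. These ends lie on the same side of $e$, so one arc is measured clockwise and the other anticlockwise. By \eqref{spokes}, the remaining spokes can be numbered $i=1,2,3$ so that the $i$th ends at distance $i\pi/2$ along $L_{z}$ and at distance $3i\pi/2$ along $L_{w}$. The two seams fit the same description with $i=0$ and $i=4$. We thus have five closed diagonals, in distinct squares, cutting out nested arcs of lengths
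\[(2j+1)\pi+2\pi i,\qquad 0\leq i\leq 4.\]
These take the place of $d_{j}$. The old diagonals $d_{l}$ with $l\neq j$ survive. For $l<j$ the arc $I_{l}$ is unchanged, and for $l>j$ it absorbs $L_{z}$ and $L_{w}$ and so grows by $8\pi$. Altogether we have an $[a,b+4]$-ladder.

Now suppose that all orders are even, and let $\delta\in H_{1}(X;\Z_{2})$ be the class of $d_{j}$. Pushing $d_{j}$ off $P$ to the side of $I_{j}$ gives a simple closed curve with total turning $\pm((2j+1)\pi-\pi)$. Hence $q(\delta)=j+1$.

Represent a symplectic basis for $O$ by simple closed curves outside a disc containing $e$. Represent one for $X$ by simple closed curves that miss the vertices and cross $d_{j}$ only at right angles, at distinct points close to the end that will be glued to $z$. In $X\#O$, reconnect each of the latter curves at each crossing by following a small circle centred at $z$ from one side of $e$ to the other. These circles are disjoint from one another and from the curves in $O$, so the two bases together give a symplectic basis for $X\#O$. Each circle changes the index by $\pm 1$. The value of the quadratic form on a basis curve $\gamma$ from $X$ therefore becomes $q(\gamma)+\gamma\cdot\delta$. By \eqref{shift} these curves contribute $\varphi(X)+q(\delta)$ to the Arf invariant, while the curves in $O$ contribute $\varphi(O)$.
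\end{proof}

\section{Construction of 1,1-square-tiled surfaces}\label{con}

We deal first with the hyperelliptic components. We then exhibit three surfaces of genus four, lengthen their ladders and that of the torus, and split the resulting zeros.

\subsection{Hyperelliptic components}
Put $m=2g-1$ for $\hyp(2g-2)$ and $m=2g$ for $\hyp(g-1,g-1)$. In both cases the number in Theorem~\ref{STS} is $2m-2$.

\begin{proposition}\label{hyp}
In either hyperelliptic component, the least number of squares of a 1,1-square-tiled surface is $2m-2$.
\end{proposition}

\begin{proof}
Let $X$ be a 1,1-square-tiled surface in the component, with hyperelliptic involution $\tau$. As the horizontal and vertical cylinders are unique, $\tau$ preserves each of them. It acts on each by a half-turn, and so has exactly two fixed points in the interior of each.

The complement of the open horizontal cylinder is the union of the horizontal saddle connections, of which there are $\sum(k_{i}+1)=m$. Of the $2g+2$ fixed points, two lie in that cylinder, and one is a zero in the case of $\hyp(2g-2)$. This leaves exactly $m$ fixed points in the interiors of the saddle connections. Such a point must be a midpoint, so all $m$ midpoints are fixed.

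Each of these saddle connections is a union of sides of squares. If it has length $1$, its midpoint lies on a vertical midline, and hence in the interior of the vertical cylinder. So at most two of them have length $1$, and their total length is at least $2m-2$. Every unit of this length is the bottom side of a different square, which proves the lower bound.

For the construction, let $N=2m-2$ and list $1,\ldots,N$ as
\[t_{1},t_{2},\ldots,t_{N}\;=\;1,\ N,\ N-1,\ 2,\ 3,\ N-2,\ N-3,\ 4,\ 5,\ \ldots\]
The involution $\rho(x)=N+1-x$ exchanges $t_{2i-1}$ and $t_{2i}$. Let $\sigma$ be the involution that fixes $t_{1}$ and $t_{N}$ and exchanges $t_{2i}$ and $t_{2i+1}$ for $1\leq i\leq m-2$. Take $h(x)=x+1$ modulo $N$ and
\[v=\rho\circ\sigma=(t_{1},t_{2},t_{4},\ldots,t_{N},t_{N-1},t_{N-3},\ldots,t_{3}).\]
This defines a cyclic surface with $N$ squares.

Since $t_{2i}$ and $t_{2i+1}$ are consecutive integers, the orbits of $\sigma$ divide the top of the row of squares into $m$ intervals. Each is glued by translation to its image under the half-turn $\tau$ of the row, so $\tau$ descends to the surface. Let $r_{i}$, with $i$ taken modulo $m$, be the endpoints of the intervals in order. The gluing identifies $r_{i}$ with $\tau(r_{i-1})$ and $\tau(r_{i+1})$, and each of the $2m$ points $r_{i},\tau(r_{i})$ contributes an angle of $\pi$. For odd $m$ we get one zero, of order $m-1=2g-2$. For even $m$ we get two zeros of order $m/2-1=g-1$, exchanged by $\tau$. The fixed points of $\tau$ are the $m$ midpoints, two points of the horizontal midline and, for odd $m$, the zero. There are $2g+2$ of them, so the surface lies in the required component.
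\end{proof}

\subsection{Three surfaces of genus four}\label{four}
Define cyclic surfaces $A$, $B$ and $C$, with $7$, $7$ and $11$ squares, by $h(x)=x+1$ and
\[v_{A}=(1,6,2,4,5,3,7),\qquad v_{B}=(1,3,5,2,6,4,7),\qquad v_{C}=(1,3,4,11,7,6,8,10,9,5,2).\]

\begin{proposition}\label{seeds}
The surfaces $A$ and $B$ each have a single vertex, of order $6$, and they have opposite parities. Both have a $[2,4]$-ladder, and $B$ also has a $[1,3]$-ladder. The vertices of $C$ have orders $2,1,1,1,1$, and the first carries a $[1,1]$-ladder.
\end{proposition}

\begin{proof}
The rule of Subsection~\ref{words} gives the corner words
\begin{align*}
A:&\quad 76\mathbf{12}\;\;\mathbf{4}356\;\;2171\;\;65\mathbf{4}5\;\;3\mathbf{2}67\;\;\mathbf{1}734\;\;5423,\\
B:&\quad \mathbf{2}1\mathbf{7}1\;\;\mathbf{32}56\;\;431\mathbf{2}\;\;65\mathbf{3}4\;\;\mathbf{7}6\mathbf{2}3\;\;5467\;\;1745.
\end{align*}
In $A$, the nested pairs of positions $(5,15)$, $(4,18)$, $(3,21)$ belong to the squares $4,2,1$ and form a $[2,4]$-ladder. In $B$, the nested pairs $(6,12)$, $(5,15)$, $(3,17)$, $(1,19)$ belong to the squares $2,3,7,2$. The first three form a $[1,3]$-ladder and the last three a $[2,4]$-ladder. The corner words of $C$ are
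\begin{gather*}
(1,11,\mathbf{4},5;\ 2,1,2,3;\ \mathbf{4},3,1,2),\qquad (3,2,5,6;\ 8,7,11,1),\qquad (5,4,3,4;\ 11,10,8,9),\\
(6,5,9,10;\ 9,8,6,7),\qquad (7,6,7,8;\ 10,9,10,11),
\end{gather*}
and positions $3$ and $9$ of the first give a $[1,1]$-ladder.

It remains to find the parities of $A$ and $B$. In both, $v(7)=1$. Cut the horizontal cylinder into a parallelogram whose lower side consists of the bottoms of squares $1,\ldots,7$ and whose upper side consists of the tops of squares $7,1,\ldots,6$, in these orders. Let $c_{i}$ be the straight segment joining the midpoint of the bottom of $v(i)$ to the midpoint of the top of $i$, and let $\alpha$ be the horizontal midline. These are simple closed geodesics, so $q=1$ on each. The curve $\alpha$ meets every $c_{i}$ once, the curve $c_{7}$ misses the other $c_{i}$, and for $i<j\leq 6$ the curves $c_{i}$ and $c_{j}$ cross exactly when $v(i)>v(j)$.

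The pair $\{\alpha,c_{7}\}$ contributes $1$ to the Arf invariant. The classes $u_{i}=c_{i}+c_{7}$, for $i\leq 6$, are orthogonal to this pair and satisfy $q(u_{i})=0$. Therefore
\[Q(x):=q(x_{1}u_{1}+\cdots+x_{6}u_{6})=\sum_{\substack{i<j\leq 6\\ v(i)>v(j)}}x_{i}x_{j}.\]
The sequence $v(1),\ldots,v(6)$ is $6,4,7,5,3,2$ for $A$ and $3,6,5,7,2,4$ for $B$. Writing $s=x_{1}+x_{2}+x_{3}+x_{4}$, we find over $\Z_{2}$ that
\begin{align*}
Q_{A}&=x_{5}x_{6}+s(x_{5}+x_{6})+x_{1}x_{2}+x_{1}x_{4}+x_{3}x_{4}\\
&=(x_{5}+s)(x_{6}+s)+(x_{1}+1)(x_{2}+x_{4}+1)+x_{3}(x_{4}+1)+1,\\
Q_{B}&=x_{5}s+x_{6}(x_{2}+x_{3}+x_{4})+x_{2}x_{3}.
\end{align*}
In suitable affine coordinates these are $y_{1}y_{2}+y_{3}y_{4}+y_{5}y_{6}+1$ and $y_{1}y_{2}+y_{3}y_{4}+y_{5}y_{6}$. Both are nondegenerate, so the $u_{i}$ are a basis of the orthogonal complement of $\{\alpha,c_{7}\}$, and their most frequent values are $1$ and $0$, respectively. Hence $\varphi(A)=0$ and $\varphi(B)=1$.
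\end{proof}

\subsection{General strata}

\begin{proposition}\label{ladders}
Let $g\geq 3$ and $K=2g-2$. There are cyclic surfaces of genus $g$ of the following kinds.
\begin{itemize}
\item[(1)] For odd $g$: a single vertex, with a $[0,K]$-ladder. If $g\geq 5$, both parities occur.
\item[(2)] For even $g$: a single vertex, with a $[2,K-2]$-ladder. Both parities occur.
\item[(3)] For even $g$: a single vertex, with a $[1,K-3]$-ladder.
\item[(4)] For even $g$: vertices of orders $K-4,1,1,1,1$, with a $[1,K-5]$-ladder at the first.
\end{itemize}
\end{proposition}

\begin{proof}
For (1), apply Lemma~\ref{grow} $(g-1)/2$ times to $T$. If $g\geq 5$, the last application can be made with $j=0$ or with $j=1$, and the two results have opposite parities. For $g=4$, statements (2)--(4) are Proposition~\ref{seeds}. For larger even $g$, apply Lemma~\ref{grow} $(g-4)/2$ times to these surfaces. In (2) we take $j=2$ throughout, so that the surfaces grown from $A$ and $B$ still have opposite parities.
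\end{proof}

\begin{proof}[Proof of Theorem~\ref{STS}]
Proposition~\ref{hyp} covers the hyperelliptic components, and with them all of genus two. Let $g\geq 3$ and $k_{1}+\cdots+k_{n}=K=2g-2$. We apply Lemma~\ref{split} to a surface from Proposition~\ref{ladders}, chosen as follows.
\begin{itemize}
\item If $g$ is odd, use (1).
\item If $g$ is even, and either $n=1$ or at least two of the $k_{i}$ exceed $1$, order the $k_{i}$ so that $k_{1},k_{n}\geq 2$ and use (2).
\item Otherwise $g$ is even and the orders are $1,\ldots,1,k_{n}$. If $k_{n}\geq 3$, use (3). If $k_{n}\leq 2$, then at least $K-2\geq 4$ of the orders equal $1$. Use (4), and split the vertex of order $K-4$ into the orders that remain when four of these are set aside.
\end{itemize}
In each case the partial sums lie in the range of the ladder. We obtain a cyclic surface whose vertices have orders exactly $k_{1},\ldots,k_{n}$. By \eqref{count} it has $2g+n-2$ squares.

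This number is $2g-1<4g-4$ when $n=1$, and $2g<4g-2$ when $n=2$. By Proposition~\ref{hyp}, the surface is therefore not in a hyperelliptic component. By Theorem~\ref{KZ}, nothing more is needed unless $g\geq 4$ and all the $k_{i}$ are even, when there is one component of each parity to reach. In that case we used (1) with $g\geq 5$, or (2). Both parities are available there, and Lemma~\ref{split} preserves them.
\end{proof}

\end{document}
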